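\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\DD}{\mathbb D}
\newcommand{\M}{\mathbb M}
\newcommand{\LL}{\mathbb L}
\newcommand{\G}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\lc}{\mathrm{lc}}

\title{Carleman's problem and stability properties for ultraholomorphic classes in convex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve Carleman's problem on the inclusion and equivalence of classes for ultraholomorphic classes of Roumieu type in an arbitrary convex subset $K$ of the plane. To every positive sequence $\M$ we attach a regularized sequence $\M^K$, given by an explicit formula in terms of the shape of $K$. Up to a factor $C^n$, with $C$ absolute, $M^K_n$ is the largest possible norm of the $n$-th derivative of a function whose derivatives are bounded by $\M$. The classical solutions for the line, the half-line, the segment and convex sectors are special cases. As a consequence, every nontrivial class contains a characteristic function, and we characterize the inverse-closed classes defined by arbitrary weight matrices. For a single sequence the criterion for inverse closedness turns out to be the same in all convex sets and in a large family of non-convex domains.
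\end{abstract}

\section{Introduction}

A class of functions defined through bounds on the successive derivatives does not determine those bounds. The norms of the derivatives constrain one another, so many terms of the defining sequence can often be lowered without losing a single function. In order to compare two classes, or to decide whether a class is stable under division or composition, one needs to know which bounds are really attained. This is the equivalence problem of Carleman~\cite{Carleman}.

Its solution depends on the set where the functions live. On the real line it is given by the log-convex minorant, by the work of Gorny~\cite{Gorny}, Cartan~\cite{Cartan} and Kolmogorov~\cite{Kolmogorov}. The segment and the half-line require other regularizations, see Cartan and Mandelbrojt~\cite{CM} and~\cite{Mandelbrojt}. For holomorphic functions, Rodr\'iguez Salinas~\cite{Salinas} treated sectors not wider than a half-plane, where the regularization varies with the opening. Each of these solutions rests on special functions suited to the set in question. For Carleman's problem of quasianalyticity, the passage from sectors to convex domains was made by Yulmukhametov~\cite{Yulmukhametov}, see also~\cite{Gaisin}. We know of no counterpart for the equivalence problem.

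The study of stability has followed the same path. Inverse-closed classes of smooth functions were described by Rudin~\cite{Rudin}, Bruna~\cite{Bruna} and Siddiqi~\cite{Siddiqi}, and for weight matrices by Rainer and Schindl~\cite{RS}. Siddiqi and Ider~\cite{SI} dealt with convex sectors. The work closest to ours is that of Jim\'enez-Garrido, Miguel-Cantero, Sanz and Schindl~\cite{JMSS}, who extended the result of~\cite{SI} to weight matrices and, under a convexity hypothesis, to wide sectors. Their proofs use the inequalities and the characteristic functions of Rodr\'iguez Salinas, and so are tied to sectors.

We have three goals.

(1) We solve Carleman's problem in every convex set $K\subset\CC$, bounded or not, with or without interior, and for arbitrary positive sequences. For $z\in\partial K$, let $\theta_z(s)$ be the angular length of the longest arc of the circle $|w-z|=s$ lying outside $K$. Put $\Phi_z(r,R)=\exp\int_r^R\frac{\pi\,ds}{s\theta_z(s)}$, where circles that miss $K$ contribute nothing, and
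\[
\frac{M^K_n}{n!}=\sup_{z\in\partial K,\ r>0}\ \inf\Big\{\frac{M_k}{k!}\,\frac{R^k}{r^n}:\ R\ge r,\ 0\le k\le n\,\Phi_z(r,R)\Big\}.
\]
Our main result, Theorem~\ref{main}, says that $M_n^K$ is the best bound for the $n$-th derivative, up to a factor $C^n$ with $C$ absolute. Hence the class of $\M$ is contained in that of $\LL$ if and only if $\M^K\preceq\LL$.

(2) We characterize inverse closedness and holomorphic closedness in $K$ for arbitrary weight matrices, and show that they imply stability under composition. Derivation closedness is not needed.

(3) We show that for a single sequence the criterion does not depend on the set, even among non-convex domains. In particular the conditions of~\cite{SI}, one for each opening, are all equivalent for nontrivial classes. Carleman's problem itself is not solved here for non-convex sets.

The upper estimate in (1) follows the idea of Gorny and Cartan of applying a polynomial inequality to an approximating polynomial. Here that inequality comes from the Carleman--Tsuji estimate of harmonic measure. The main difficulty is the lower estimate. We need functions that are extremal at one boundary point, at all scales at once, and that do not react to the corners of $K$ at other points. We construct an explicit subharmonic function with these properties, in the spirit of the strip estimates of Ahlfors and Warschawski~\cite{Warschawski}. H\"ormander's theorem then turns it into an entire function, and this can be done with no loss of derivatives.

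Section~\ref{s2} fixes notation and states the tools we quote. Section~\ref{s3} introduces the classes and the regularization, and proves inequalities of Gorny--Cartan type. Characteristic functions are built in Section~\ref{s4}, where Carleman's problem is solved. Sections~\ref{s5} and~\ref{s6} deal with stability, first for weight matrices in convex sets, then for sequences and weight functions in general domains. Section~\ref{s7} computes the regularization in examples.

\section{Preliminaries on sequences, weight matrices and potential theory}\label{s2}

\subsection{Sequences and weight matrices}

Our notation is that of~\cite{JMSS}. A \emph{sequence} is $\M=(M_j)_{j\in\NN_0}$ with $M_j>0$ and $M_0=1$. No convexity or growth is assumed. We put $\check M_j=M_j/j!$ and $\G=(j!)_j$. For nonnegative sequences, $\M\preceq\LL$ means that $M_j\le ah^jL_j$ for some $a,h>0$ and all $j$, and $\M\approx\LL$ means that $\M\preceq\LL\preceq\M$.

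The associated function and the log-convex minorant are
\[
\omega_\M(t)=\sup_{j\in\NN_0}\ln\frac{t^j}{M_j}\in[0,\infty],\qquad M_n^{\lc}=\sup_{t>0}t^ne^{-\omega_\M(t)}.
\]
Suppose $\omega_\M$ is finite everywhere. Then $\ln t=o(\omega_\M(t))$ as $t\to\infty$. Moreover, for every $j$ there are $t_j>0$ and indices $i\le j<k$ such that the supremum defining $\omega_\M(t_j)$ is attained at both $i$ and $k$, and $t_j\to\infty$. The numbers $\ln t_j$ are the slopes of the Newton polygon, see \cite[Ch.~I]{Mandelbrojt}. A function $\omega$ satisfies $(\alpha_0)$ if
\[
\exists\,C,t_0>0\ \ \forall\,\lambda\ge1\ \ \forall\,t\ge t_0:\qquad\omega(\lambda t)\le C\lambda\,\omega(t).
\]

A \emph{weight matrix} is a family of sequences $\cM=\{\M^{(p)}:p>0\}$, termwise nondecreasing in $p$. We use the following conditions.
\begin{itemize}
\item[] $(\cM_{\{\mathrm C^\omega\}})$: $\ \G\preceq\M^{(p)}$ for some $p$.
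\item[] $(\cM_{\{\mathrm{rai}\}})$: for every $p$ there are $q,C$ such that $(\check M_j^{(p)})^{1/j}\le C(\check M_k^{(q)})^{1/k}$ for $1\le j\le k$.
\item[] $(\cM_{\{\mathrm{FdB}\}})$: for every $p$ there are $q,C$ such that $\check M^{(p)}_\ell\check M^{(p)}_{j_1}\cdots\check M^{(p)}_{j_\ell}\le C^k\check M^{(q)}_k$ whenever $j_1,\dots,j_\ell\ge1$ have sum $k$.
\end{itemize}
A sequence is regarded as a constant matrix.

\subsection{Three classical estimates}

We write $\DD(z,r)$ for the \emph{closed} disc. The letters $C,c$ denote positive constants that may change from line to line. In Sections~\ref{s2}--\ref{s4} they are absolute.

\medskip\noindent\textbf{(BW)} \emph{If $Y\subset\DD(z,R)$ is a continuum of diameter at least $R$ and $P$ is a polynomial of degree at most $k$, then $|P|\le8^k\max_Y|P|$ on $\DD(z,R)$.}

This is the Bernstein--Walsh inequality: the capacity of $Y$ is at least $R/4$, so its Green function is at most $\ln8$ on the disc \cite[Ch.~5]{Ransford}.

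\medskip\noindent\textbf{(CT)} (Carleman, Tsuji; \cite[Thm.~III.67]{Tsuji}, \cite[Sect.~8.1]{Hayman}.) \emph{Let $u\ge0$ be continuous and subharmonic in $\CC$. Suppose that, for $0<s<R$, the circle $|w-z|=s$ contains a zero of $u$, and each of its arcs on which $u>0$ has angular length at most $\theta(s)$, with $\theta$ measurable. Then}
\[
\max_{\DD(z,r)}u\le C\exp\Big(-\int_{2r}^{R/2}\frac{\pi\,ds}{s\theta(s)}\Big)\max_{\DD(z,R)}u,\qquad0<r<R/4.
\]

\noindent\textbf{(H)} (H\"ormander \cite[Thm.~4.4.2]{Hormander}.) \emph{If $\varphi$ is subharmonic in $\CC$ and $\int|g|^2e^{-\varphi}<\infty$, then $\partial v/\partial\bar w=g$ has a solution with $\int|v|^2e^{-\varphi}(1+|w|^2)^{-2}\le\int|g|^2e^{-\varphi}$.}

\section{Ultraholomorphic classes and regularization}\label{s3}

\subsection{The classes}

Throughout, $K\subset\CC$ is a closed convex set with more than one point and different from $\CC$, and $X$ is either such a set or a domain in $\CC$. We consider functions $f:X\to\CC$ with bounded complex derivatives of all orders, limits being taken within $X$. In a domain these functions are holomorphic, and on an interval they are smooth functions in the usual sense. A convex domain and its closure carry the same functions, since the derivatives are Lipschitz. We put
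\[
C_n(f)=\sup_X|f^{(n)}|,\qquad\check C_n(f)=\frac{C_n(f)}{n!},\qquad\|f\|_{\M,h}=\sup_{n\in\NN_0}\frac{C_n(f)}{h^nM_n}.
\]
The functions with $\|f\|_{\M,h}<\infty$ form a Banach space $\cA_{\M,h}(X)$. The Roumieu classes are
\[
\cA_{\{\M\}}(X)=\bigcup_{h>0}\cA_{\M,h}(X),\qquad\cA_{\{\cM\}}(X)=\bigcup_{p>0}\cA_{\{\M^{(p)}\}}(X).
\]
A class is \emph{trivial} if it contains only constants. Since $K$ lies in a half-plane, the maximum principle for bounded functions gives $C_n(f)=\sup_{\partial K}|f^{(n)}|$ when $X=K$. Here $\partial K$ is the boundary in $\CC$.

\subsection{The regularized sequence}

Given $0<D\le\infty$ and a measurable $\theta:(0,D)\to[\pi,2\pi]$, we call
\[
\Phi(r,R)=\exp\int_{(r,R)\cap(0,D)}\frac{\pi\,ds}{s\,\theta(s)},\qquad0<r\le R<\infty,
\]
a \emph{profile}. It satisfies $\Phi(r,R)=\Phi(r,s)\Phi(s,R)$ for $r\le s\le R$, and
\begin{equation}\label{prof}
\Phi(r,R)\le R/r,\qquad\Phi(r,R)\ge(R/r)^{1/2}\quad\text{if }R\le D.
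\end{equation}
For $n\ge1$ and $r>0$, a pair $(k,R)$ with $k\in\NN_0$ is \emph{admissible} if $R\ge r$ and $k\le n\Phi(r,R)$. Note that $(k,r)$ is admissible for every $k\le n$. We set
\[
\sigma_n(r)=\inf\{\check M_kR^k:(k,R)\text{ admissible}\},\qquad T_n(\M,\Phi)=\sup_{r>0}\frac{\sigma_n(r)}{r^n}.
\]

\begin{definition}
For $z\in\partial K$ let $D_z=\sup_{w\in K}|w-z|$. For $0<s<D_z$ let $\theta_z(s)$ be the angular length of the longest arc of $\{|w-z|=s\}\setminus K$. By convexity $\theta_z$ is nondecreasing with values in $[\pi,2\pi]$. Let $\Phi_z$ be the profile defined by $D_z$ and $\theta_z$. The \emph{regularization of $\M$ in $K$} is given by
\[
M_0^K=1,\qquad M_n^K=n!\sup_{z\in\partial K}T_n(\M,\Phi_z),\quad n\ge1.
\]
For a weight matrix we put $\cM^K=\{(\M^{(p)})^K:p>0\}$.
\end{definition}

Clearly $0\le M_n^K\le M_n$, and $\M^K$ increases with $\M$. The next lemma shows that constant factors do not matter.

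\begin{lemma}\label{scale}
Let $a,h\ge1$, let $\Phi,\Phi'$ be profiles with $\Phi\le a\Phi'$, and put $\LL=(h^kM_k)_k$. Then $T_n(\LL,\Phi')\le(ah)^{2n}T_n(\M,\Phi)$. In particular, $L_n^K\le h^{2n}M_n^K$.
\end{lemma}

\begin{proof}
Given $r'>0$, put $r=(ah)^2r'$, and let $(k,R)$ be admissible for $\Phi$ and $r$. Since $\check L_k(R/h)^k=\check M_kR^k$, it is enough to see that $(k,R/h)$ is admissible for $\Phi'$ and $r'$. This is clear if $k\le n$. If $k>n$, then $r$ is smaller than the number $D$ belonging to $\Phi$, and \eqref{prof} gives
\[
a\Phi'(r',R/h)\ge\Phi(r',R/h)\ge\Phi(r',r)\Phi(r,R)/h\ge a\Phi(r,R).\qedhere
\]
\end{proof}

\subsection{Gorny--Cartan inequalities}

The following inequality plays the role that \cite[Thm.~23]{Salinas} has for sectors.

\begin{proposition}\label{GC}
Let $z\in X$, $0<r\le R$ and $L\ge1$. Let $Y\subset X\cap\DD(z,R)$ be a continuum that contains $z$ and meets the circle $|w-z|=R$, and suppose each point of $Y$ is joined to $z$ by a path in $X$ of length at most $LR$. Let $\Phi$ be a profile with $D\ge R$ such that, for $s<R$, the arcs of $\{|w-z|=s\}\setminus Y$ have angular length at most $\theta(s)$. Then, for integers $0\le i\le n<k\le n\Phi(r,R)$,
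\[
\frac{|f^{(n)}(z)|}{n!}\le\frac{C^n}{r^n}\Big(\check C_i(f)\,r^i+\check C_k(f)\,(LR)^k\Big).
\]
\end{proposition}

\begin{proof}
Let $P$ be the Taylor polynomial of $f^{(i)}/i!$ at $z$ of order $k-i-1$. Integrating $k-i$ times along a path, we get on $Y$
\[
|P|\le Q:=\check C_i(f)+\binom ki\check C_k(f)(LR)^{k-i}.
\]
We may assume $Q>0$. The subharmonic function $u=\ln^+(|P|/Q)$ vanishes on $Y$, and $u\le k\ln8$ on $\DD(z,R)$ by (BW). If $R>4r$, then (CT) and $\theta\ge\pi$ give $u\le Ck/\Phi(r,R)\le Cn$ on $\DD(z,r)$. If $R\le4r$, then $k\le4n$, and again $u\le Cn$ there.

The coefficient of $(w-z)^{n-i}$ in $P$ is $\binom nif^{(n)}(z)/n!$. By Cauchy's inequality, $|f^{(n)}(z)|/n!\le e^{Cn}Qr^{i-n}$. It remains to note that $r/R\le n/k$, so that $\binom ki(r/R)^i\le n^i/i!\le e^n$.
\end{proof}

\begin{proposition}\label{upper}
If $C_k(f)\le M_k$ on $K$ for all $k$, then $C_n(f)\le C^nM_n^K$ for all $n\ge1$.
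\end{proposition}

\begin{proof}
Fix $z\in\partial K$ and $S>T_n(\M,\Phi_z)$. It is enough to show that $|f^{(n)}(z)|/n!\le C^nS$, so we may assume $S<\check M_n$. The continuous function $r\mapsto\min_{i\le n}\check M_ir^{i-n}$ equals $\check M_n$ for small $r$ and tends to $0$ at infinity. Hence there is $r$ with
\[
\min_{i\le n}\check M_ir^i=Sr^n.
\]
Since $\sigma_n(r)<Sr^n$, some admissible pair has $\check M_kR^k<Sr^n$. By the choice of $r$ we must have $k>n$. Then $r<D_z$, and we may replace $R$ by $\min(R,D_z)$. Now apply Proposition~\ref{GC} with $Y=K\cap\DD(z,R)$, $L=1$, $\Phi=\Phi_z$, and the index $i$ attaining the minimum.
\end{proof}

\section{Characteristic functions in convex sets}\label{s4}

\subsection{A subharmonic function adapted to a boundary point}\label{s41}

In this subsection we assume that
\begin{equation}\label{norm}
0\in\partial K,\qquad K\subset\{\operatorname{Re}w\le0\},\qquad D:=D_0\ge4.
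\end{equation}
We write $d(w)=\operatorname{dist}(w,K)$ and $K_R=\{d\le R\}$. For $0<s<D$ put
\[
b_\pm(s)=\inf\{\phi>0:se^{\pm i\phi}\in K\}\in[\pi/2,3\pi/2].
\]
These functions are nondecreasing, because $K$ is star-shaped about $0$, and $\theta:=b_++b_-$ equals $\theta_0$. If $D<\infty$, we extend $b_\pm$ and $\theta$ to $s\ge D$ by their left limits at $D$. For every $s>0$ the arc $\{se^{i\phi}:-b_-(s)<\phi<b_+(s)\}$ misses $K$. Let
\[
\gamma(s)=\exp\int_1^s\frac{\pi\,dx}{x\,\theta(x)},\qquad\gamma(0)=0.
\]
Then $\gamma(s)/s$ is nonincreasing, $\gamma(s)/\sqrt s$ is nondecreasing, and $\gamma(R)=\Phi_0(1,R)$ for $1\le R\le D$.

\begin{lemma}\label{barrier}
There are absolute constants $a_1,a_2>0$ and a continuous subharmonic function $u\ge0$ in $\CC$ such that
\[
u\ge a_1\ \text{ on }\DD(1,1/2),\qquad u(w)\le a_2\,\gamma(d(w))\ \text{ for all }w\in\CC.
\]
\end{lemma}

\begin{proof}
We first smooth $b_\pm$ using only smaller scales. Fix a smooth probability density $\kappa$ supported in $(0,1)$, and set for real $t$
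\[
\tilde b_\pm(t)=\int_0^1b_\pm(e^{t-x})\kappa(x)\,dx,\qquad
\beta_\pm(t)=\frac12\int_0^\infty\tilde b_\pm(t-x)e^{-x/2}\,dx.
\]
These functions are smooth and nondecreasing, and $\beta_\pm'=(\tilde b_\pm-\beta_\pm)/2$. Therefore
\begin{equation}\label{beta}
\pi/2\le\beta_\pm(t)\le b_\pm(e^t),\qquad0\le\beta_\pm'\le\pi/2,\qquad\beta_\pm''\ge-\beta_\pm'/2.
\end{equation}
Put
\[
\Theta=\beta_++\beta_-\in[\pi,2\pi],\qquad q=\pi/\Theta\in[1/2,1],\qquad\eta=\Theta'/\Theta\in[0,1].
\]
The value $\Theta(t)$ is the average of $\theta(e^{t-x})$ with respect to a probability measure on $x>0$ of mean at most $3$. As $\theta$ is monotone with total variation at most $\pi$, we get $\int_{\mathbb R}(\theta(e^t)-\Theta(t))\,dt\le3\pi$. It follows that $|\int_0^tq-\ln\gamma(e^t)|\le3$. So the function $P(t)=5\ln\Theta(t)+\int_0^tq$ satisfies
\begin{equation}\label{P}
c\,\gamma(e^t)\le e^{P(t)}\le C\gamma(e^t),\qquad P'=q+5\eta.
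\end{equation}
In the strip $\Sigma=\{t+i\phi:-\beta_-(t)<\phi<\beta_+(t)\}$ we define
\[
\psi=q(t)\,(\phi+\beta_-(t))\in(0,\pi),\qquad v=e^{P(t)}\sin\psi.
\]

We claim that $v$ is subharmonic in $\Sigma$. We have
\[
e^{-P}\Delta v=(P''+P'^2-q^2-\psi_t^2)\sin\psi+(\psi_{tt}+2P'\psi_t)\cos\psi.
\]
Differentiating $\Theta\psi=\pi(\phi+\beta_-)$ gives $\Theta\psi_t=(\pi-\psi)\beta_-'-\psi\beta_+'$, whence $|\psi_t|\le\pi\eta$. A second differentiation gives
\[
\Theta(\psi_{tt}+2P'\psi_t)=(\pi-\psi)Z_--\psi Z_+,\qquad Z_\pm=\beta_\pm''+2(q+4\eta)\beta_\pm'.
\]
By \eqref{beta}, $Z_\pm\ge0$. Since $x\cos x\le\sin x$ on $[0,\pi]$, both $(\pi-\psi)\cos\psi$ and $-\psi\cos\psi$ are at least $-\sin\psi$. Hence
\[
\frac{\Delta v}v\ge P''+P'^2-q^2-\pi^2\eta^2-\frac{Z_++Z_-}\Theta.
\]
Here
\[
P''=-q\eta+5\frac{\Theta''}\Theta-5\eta^2,\qquad P'^2-q^2=10q\eta+25\eta^2,\qquad\frac{Z_++Z_-}\Theta=\frac{\Theta''}\Theta+2q\eta+8\eta^2.
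\]
Using $\Theta''/\Theta\ge-\eta/2$, we obtain
\[
\frac{\Delta v}v\ge4\frac{\Theta''}\Theta+7q\eta+(12-\pi^2)\eta^2\ge(7q-2)\eta\ge0,
\]
which proves the claim.

The exponential maps $\Sigma$ injectively onto an open set $V$ disjoint from $K$. Let $u(e^{t+i\phi})=v(t,\phi)$ on $V$, and $u=0$ elsewhere. Then $u$ is continuous and nonnegative, and it is subharmonic where it is positive. So it is subharmonic in $\CC$. On $\DD(1,1/2)$ we have $|\phi|\le\pi/6$, so $\sin\psi\ge1/2$, and \eqref{P} gives the lower bound.

For the upper bound, \eqref{P} and the bounds on $\psi_t$, $q$, $\eta$ show that
\[
u(w)\le C\gamma(|w|),\qquad|\nabla u(w)|\le C\gamma(|w|)/|w|,\qquad w\in V.
\]
Let $w\in V$ and $\delta=d(w)$. If $|w|\le2\delta$, then $u(w)\le C\gamma(2\delta)\le2C\gamma(\delta)$. Otherwise the segment from $w$ to its nearest point in $K$ lies in $\{|\zeta|\ge\delta\}$, where $\gamma(|\zeta|)/|\zeta|\le\gamma(\delta)/\delta$. Integrating the gradient along this segment until it leaves $V$, we get $u(w)\le C\gamma(\delta)$.
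\end{proof}

\begin{lemma}\label{entire}
There is an absolute constant $B\ge1$ such that, under \eqref{norm}, for every $n\ge1$ there is an entire function $E$ with the following properties:
\begin{itemize}
\item[(i)] $|E|\le1$ on $K$, and $|E(1)|\ge8^{3n}$;
\item[(ii)] $|E|\le\exp(Bn\Phi_0(1,R))$ on $K_R$, for every finite $R$ with $1\le R\le D$;
\item[(iii)] if $D<\infty$, then $E$ is a polynomial of degree at most $Bn\Phi_0(1,D)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\lambda\ge1$, and fix a smooth function $\chi$ supported in $\DD(1,1/2)$ and equal to $1$ near the point $1$. By (H), with $\varphi=2\lambda u$, we solve $\partial v/\partial\bar w=(w-1)^{-1}\partial\chi/\partial\bar w$. The solution is holomorphic near $1$. So $F=\chi-(w-1)v$ is entire, $F(1)=1$, and
\[
\int|F|^2e^{-2\lambda u}(1+|w|^2)^{-3}\le Ce^{-2\lambda a_1}.
\]
Fix an absolute $\varepsilon\in(0,1/2]$ with $a_2\sqrt{2\varepsilon}\le a_1/2$. The mean value inequality on discs of radius $\varepsilon$ gives
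\[
|F(w)|\le C(1+|w|)^3\exp\big(\lambda a_2\gamma(d(w)+\varepsilon)-\lambda a_1\big).
\]
Put $\delta=e^{-\lambda a_1/2}$. Since $\gamma(2\varepsilon)\le\sqrt{2\varepsilon}$, the function $|F(w)|(1+|w|)^{-3}$ is at most $C\delta$ on $K_\varepsilon$. For $R\ge1$ it is at most $Ce^{2\lambda a_2\gamma(R)}$ on $K_R$.

Next we remove the cubic factor. Let $Q$ be the Taylor polynomial of $F$ at $0$ of order $2$. As $\DD(0,\varepsilon)\subset K_\varepsilon$, its coefficients are at most $C\delta$ in modulus. The function $F_1=(F-Q)/w^3$ is entire. We estimate it directly for $|w|\ge\varepsilon$, and by the maximum principle for $|w|\le\varepsilon$. This gives an absolute constant $a_3$ such that
\[
|F_1|\le a_3\delta\ \text{ on }K,\qquad|F_1(1)-1|\le a_3\delta,\qquad|F_1|\le a_3e^{2\lambda a_2\gamma(R)}\ \text{ on }K_R\ \ (R\ge1).
\]
Take $\lambda=\lambda_0n$ with $\lambda_0$ a large absolute constant, and let $E_0=F_1/(2a_3\delta)$. Then, for an absolute $B_0$,
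\[
|E_0|\le\tfrac12\ \text{ on }K,\qquad|E_0(1)|\ge8^{3n}+1,\qquad|E_0|\le\tfrac12e^{B_0n\gamma(R)}\ \text{ on }K_R\ \ (R\ge1).
\]
Put $B=6B_0+2$. If $D=\infty$, we take $E=E_0$. If $D<\infty$, we take for $E$ the Taylor polynomial of $E_0$ at $0$ of order $\nu=\lfloor Bn\gamma(D)\rfloor$. On $\DD(0,4D)\subset K_{4D}$ we have $|E_0|\le e^{4B_0n\gamma(D)}$. Hence $|E-E_0|\le2^{-\nu}e^{4B_0n\gamma(D)}\le1/2$ on $\DD(0,2D)$. This disc contains $K_D$, so (i)--(iii) hold.
\end{proof}

\subsection{Basic functions}

The next functions replace the Mittag-Leffler functions used for sectors in \cite{Salinas,JMSS}. The estimate for their powers will be needed in Section~\ref{s5}.

\begin{proposition}\label{basic}
There is an absolute constant $A\ge1$ with the following property. Let $z\in\partial K$, $n\ge1$ and $0<r\le D_z/A$. For $k\in\NN_0$, let $R_k$ be the least $R$ such that $(k,R)$ is admissible for $\Phi_z$, $n$ and $r$, with $R_k=\infty$ if there is none. Then there is an entire function $E$ such that, on $K$,
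\begin{itemize}
\item[(i)] $\check C_k(E)\le A^{k+n}R_k^{-k}$ for all $k\in\NN_0$;
\item[(ii)] $\check C_k(E^m)\ge(Ar)^{-k}$ whenever $m\ge1$ and $mn\le k\le3mn$.
\end{itemize}
\end{proposition}

\begin{proof}
The statement is invariant under similarities. We take $A\ge4B^2$, so we may assume \eqref{norm}, $z=0$ and $B^2r=1$. Let $E$ be given by Lemma~\ref{entire}.

(i) If $R_k=\infty$, then $D<\infty$ and
\[
k>n\Phi_0(r,1)\Phi_0(1,D)\ge Bn\Phi_0(1,D)\ge\deg E,
\]
so $E^{(k)}=0$. Otherwise $R_k\le D$ and $n\Phi_0(r,R_k)=\max(k,n)$. Cauchy's inequality on discs of radius $\max(R_k,1)$ gives $\check C_k(E)\le e^{B\max(k,n)}R_k^{-k}$.

(ii) The function $F=E^m$ satisfies $|F|\le1$ on $K$, $|F(1)|\ge8^k$, and $|F|\le e^{4Bk}$ on $\DD(0,4)$. Hence $G=F^{(k)}/k!$ satisfies $|G|\le e^{4Bk}$ on $\DD(0,3)$. Let $I\subset K$ be a segment of length $1$ starting at $0$. The harmonic measure of $I$ in $\{|w|<3\}\setminus I$ is bounded below on $\DD(0,1)$ by an absolute constant $\mu>0$.

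Suppose that $|G|\le e^{-4Bk/\mu}$ on $I$. By the two constants theorem, $|G|\le1$ on $\DD(0,1)$. So $F$ differs by at most $1$ on $\DD(0,1)$ from its Taylor polynomial at $0$ of order $k-1$. This polynomial is then bounded by $2$ on $I$, and (BW) gives $|F(1)|\le2\cdot8^{k-1}+1<8^k$, a contradiction. Thus $\check C_k(F)\ge e^{-4Bk/\mu}$.

Both assertions follow with $A=4B^2e^{4B/\mu}$.
\end{proof}

\subsection{Solution of Carleman's problem}

We can now prove the main result.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every closed convex set $K\subsetneq\CC$ with more than one point, every sequence $\M$ and every $n\ge1$,
\[
C^{-n}M_n^K\le\sup\big\{C_n(f):\ C_k(f)\le M_k\text{ for all }k\in\NN_0\big\}\le C^nM_n^K.
\]
\end{theorem}

\begin{proof}
The right-hand inequality is Proposition~\ref{upper}. For the other one, fix $z\in\partial K$ and $r>0$, and let $\sigma=\sigma_n(r)$ be computed with $\Phi_z$. Then $\sigma\le\check M_kR_k^k$ whenever $R_k<\infty$.

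If $Ar\le D_z$, let $E$ be given by Proposition~\ref{basic}. If $Ar>D_z$, let $E(w)=((w-z)/r)^n$. In the second case $\check C_n(E)=r^{-n}$, the derivatives of order $k>n$ vanish, and
\[
\check C_k(E)\le\binom nkD_z^{n-k}r^{-n}\le(2A)^nr^{-k},\qquad k\le n.
\]
In both cases $f=\sigma(2A)^{-n}E$ satisfies
\[
C_k(f)\le A^kM_k\ \text{ for all }k,\qquad\check C_n(f)\ge(2A^2)^{-n}\sigma r^{-n}.
\]
Taking the supremum over $z$ and $r$, we find
\[
\sup\{C_n(f):C_k(f)\le A^kM_k\text{ for all }k\}\ge(2A^2)^{-n}M_n^K.
\]
We apply this to the sequence $(A^{-k}M_k)_k$. By Lemma~\ref{scale}, the $n$-th term of its regularization is at least $A^{-2n}M_n^K$.
\end{proof}

\begin{corollary}\label{Carl}
Let $\M,\LL$ be sequences and let $\cM,\mathcal L$ be weight matrices.
\begin{itemize}
\item[(i)] One of the following holds. Either $M_n^K=0$ for all $n\ge1$, and $\cA_{\{\M\}}(K)$ is trivial. Or $M_n^K>0$ for all $n$, we have $\cA_{\{\M\}}(K)=\cA_{\{\M^K\}}(K)$, and this class contains a function $f$ with $(C_n(f))_n\approx\M^K$.
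\item[(ii)] $\cA_{\{\cM\}}(K)\subset\cA_{\{\mathcal L\}}(K)$ if and only if for every $p$ there is $q$ with $(\M^{(p)})^K\preceq\LL^{(q)}$. Two sequences define the same class if and only if $\M^K\approx\LL^K$.
\item[(iii)] There is a function $f$ on $K$ with $(C_n(f))_n\approx\M$ if and only if $\M\approx\M^K$.
\end{itemize}
\end{corollary}

The function in (i) is characteristic in the sense of \cite[Def.~4.1]{JMSS}. In fact, any class that contains it contains all of $\cA_{\{\M\}}(K)$.

\begin{proof}
By Theorem~\ref{main} and Lemma~\ref{scale}, every $f\in\cA_{\{\M\}}(K)$ satisfies $(C_n(f))_n\preceq\M^K$. If some $M_n^K$ vanishes, the class consists of polynomials of degree less than $n$. Then $K$ is unbounded, since for compact $K$ the class contains all polynomials. So the class is trivial, and the theorem gives $M_j^K=0$ for all $j\ge1$.

Otherwise the two classes coincide, because $M_n^K\le M_n$. Let $e_n>0$ be the supremum in Theorem~\ref{main}. Choose $f_n$ with $\|f_n\|_{\M,1}\le1$ and $z_n\in K$ with $|f_n^{(n)}(z_n)|\ge\frac23e_n$. Then choose signs $\epsilon_n$ inductively so that
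\[
\Big|\sum_{j=1}^n\epsilon_j4^{-j}f_j^{(n)}(z_n)\Big|\ge\tfrac23\,4^{-n}e_n.
\]
The function $f=\sum_{j\ge1}\epsilon_j4^{-j}f_j$ belongs to the class. The terms with $j>n$ contribute at most $\frac134^{-n}e_n$ to $|f^{(n)}(z_n)|$, so $C_n(f)\ge\frac134^{-n}e_n$. This proves (i). Assertions (ii) and (iii) follow from (i), by testing inclusions on this function.
\end{proof}

\section{Stability properties for classes defined by weight matrices}\label{s5}

\begin{definition}
A class on $X$ is \emph{inverse-closed} if it contains $1/f$ whenever it contains $f$ and $\inf_X|f|>0$. It is \emph{holomorphically closed} if it contains $g\circ f$ whenever it contains $f$ and $g$ is holomorphic near the closure of $f(X)$.
\end{definition}

The second property implies the first. We will use the Fa\`a di Bruno formula in the form
\begin{equation}\label{FdB}
\check C_k(g\circ f)\le2^{k-1}\max\big\{\check C_\ell(g)\check C_{j_1}(f)\cdots\check C_{j_\ell}(f):\ j_i\ge1,\ j_1+\dots+j_\ell=k\big\},
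\end{equation}
where the norms of $g$ are taken over $f(X)$. If $g$ is holomorphic near the closure of $f(X)$, then $\check C_\ell(g)\le C^{\ell+1}$. From now on constants may depend on the set, the sequences and the functions involved, but not on orders of differentiation.

The next lemma is related to the arguments on multiplicative convexity in \cite{Bruna,RS}.

\begin{lemma}\label{powers}
Suppose that $\cA_{\{\cM\}}(X)$ is inverse-closed. For all $p,h>0$ there are $q,H\ge1$ such that
\[
\check C_k(F^m)\le H^{k+m}\check M_k^{(q)}\qquad\text{whenever }\|F\|_{\M^{(p)},h}\le1,\ m\ge1,\ k\ge0.
\]
If the class is nontrivial, then $\cM$ has $(\cM_{\{\mathrm C^\omega\}})$.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the closed ball of radius $1/2$ about $0$ in $\cA_{\M^{(p)},h}(X)$. Its elements satisfy $|f|\le1/2$, so $\mathcal B$ is the union of the closed sets
\[
\big\{f\in\mathcal B:\ \check C_k\big(1/(1-f)\big)\le q^{k+1}\check M_k^{(q)}\text{ for all }k\big\},\qquad q\in\NN.
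\]
By Baire's theorem one of them contains a closed ball, with centre $f_0$ and radius $\varepsilon\le1$. For fixed $x\in X$ and $k$, the expression
\[
\Pi(f)=\frac{(1-f(x))^{k+1}}{k!}\Big(\frac1{1-f}\Big)^{(k)}(x)
\]
is a polynomial of degree at most $k$ in $f(x),\dots,f^{(k)}(x)$. Let $f\in\mathcal B$. The polynomial $\tau\mapsto\Pi(f_0+\tau(f-f_0))$ is bounded by $(2q)^{k+1}\check M_k^{(q)}$ for $|\tau|\le\varepsilon$, and so by $\varepsilon^{-k}$ times this number at $\tau=1$. Hence
\[
\check C_k\big(1/(1-f)\big)\le(4q/\varepsilon)^{k+1}\check M_k^{(q)},\qquad f\in\mathcal B.
\]
The first assertion now follows from
\[
F^m=\frac{2^m}{2\pi}\int_0^{2\pi}\frac{e^{-imt}\,dt}{1-e^{it}F/2}.
\]
If the class is nontrivial, there are $p$, $h$, $x\in X$ and $F$ with $\|F\|_{\M^{(p)},h}\le1$, $F(x)=0$ and $F'(x)\ne0$. Then $|F'(x)|^k\le\check C_k(F^k)\le H^{2k}\check M_k^{(q)}$ for all $k\ge1$.
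\end{proof}

In the next statement we discard the indices $p$ for which $\cA_{\{\M^{(p)}\}}(K)$ is trivial. By Corollary~\ref{Carl}, $\cM^K$ is then a weight matrix that defines the same class as $\cM$.

\begin{theorem}\label{stab}
Let $\cM$ be a weight matrix such that $\cA_{\{\cM\}}(K)$ is nontrivial. The following are equivalent:
\begin{itemize}
\item[(a)] $\cM^K$ has $(\cM_{\{\mathrm{rai}\}})$.
\item[(b)] $\cA_{\{\cM\}}(K)$ is holomorphically closed.
\item[(c)] $\cA_{\{\cM\}}(K)$ is inverse-closed.
\item[(d)] $\cM^K$ has $(\cM_{\{\mathrm C^\omega\}})$ and $(\cM_{\{\mathrm{FdB}\}})$.
\end{itemize}
If they hold, then $g\circ f\in\cA_{\{\cM\}}(K)$ for all $f,g\in\cA_{\{\cM\}}(K)$ with $f(K)\subset K$.
\end{theorem}

\begin{proof}
The implications $(a)\Rightarrow(b)$ and $(d)\Rightarrow(b)$, and the fact that (d) implies the last assertion, follow from \eqref{FdB} applied with the matrix $\cM^K$. The implication $(b)\Rightarrow(c)$ is clear.

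$(c)\Rightarrow(a),(d)$ Fix $p$ and write $\M=\M^{(p)}$. By Theorem~\ref{main} and Lemma~\ref{scale}, the functions $F$ with $\|F\|_{\M,A}\le1$ lie in the unit ball of $\cA_{\M^K,h}(K)$ for some $h$. We apply Lemma~\ref{powers} to $\cM^K$. It shows that $\cM^K$ has $(\cM_{\{\mathrm C^\omega\}})$, and it gives $q,H$ such that the numbers $N_k=H^k(\M^{(q)})_k^K/k!$ satisfy
\begin{equation}\label{Nk}
N_k\ge1,\qquad\check C_k(F^m)\le N_k\quad\text{for }1\le m\le k\text{ and }\|F\|_{\M,A}\le1.
\end{equation}
We will prove that
\begin{equation}\label{shift}
M_j^K/j!\le C^jN_k^{(j-1)/(k-1)},\qquad1\le j\le k,\ k\ge2.
\end{equation}
This is enough. Indeed, (a) follows from $N_k\ge1$ and $(j-1)/(k-1)\le j/k$. Condition $(\cM_{\{\mathrm{FdB}\}})$ follows because $(\ell-1)+\sum_i(j_i-1)=k-1$ when $j_1+\dots+j_\ell=k$.

The case $j=1$ of \eqref{shift} is trivial. Let $j\ge2$, fix $z\in\partial K$ and $r>0$, and let $\sigma=\sigma_j(r)$ be computed with $\Phi_z$. We have to bound $\sigma r^{-j}$, and may assume $\sigma>0$. The admissible pairs $(0,r)$ and $(2,r)$ show that
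\[
\sigma\le1,\qquad\sigma/r\le(\check M_2\,\sigma)^{1/2}.
\]
If $Ar>D_z$, then $K$ is compact and $r\ge\operatorname{diam}K/(2A)$, so $\sigma r^{-j}\le C^j$.

Otherwise, let $E$ be given by Proposition~\ref{basic} with $n=j$. The function $F=\sigma A^{-j}E$ satisfies $\|F\|_{\M,A}\le1$. Put
\[
\nu=\frac{k-j}{j-1},\qquad m=1+\lfloor\nu/2\rfloor.
\]
Then $mj\le k\le3mj$. So \eqref{Nk} and Proposition~\ref{basic}(ii) give $N_k\ge\sigma^m(A^2r)^{-k}$. Since $\nu\le k$ and $m\le1+\nu/2$, we obtain
\[
(\sigma r^{-j})^{(k-1)/(j-1)}=\sigma r^{-k}(\sigma/r)^\nu\le(1+\check M_2)^k\sigma^{1+\nu/2}r^{-k}\le C^kN_k.
\]
As $k(j-1)/(k-1)\le j$, this proves \eqref{shift}.
\end{proof}

\begin{remark}
For convex sectors, the equivalence of (a), (b) and (c) is \cite[Thm.~5.8]{JMSS}, where the Fa\`a di Bruno condition is added under the assumption of derivation closedness. In the notion of composition used there, the outer function is holomorphic near the closure of the range, so that property follows from (b). In the last assertion of Theorem~\ref{stab}, $g$ need not be analytic at any point of $\partial K$.
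\end{remark}

\section{The weight sequence and weight function cases}\label{s6}

The regularization depends on the shape of the set. We now show that, for a single sequence, stability does not. Convexity is no longer needed.

\begin{definition}
The set $X$ is \emph{accessible} if there are $L\ge1$ and $R_0>0$ such that, for all $z\in X$ and $0<R\le R_0$, some path in $X$ of length at most $LR$ joins $z$ to the circle $|w-z|=R$.
\end{definition}

Convex sets, bounded Lipschitz domains, and bounded or unbounded plane sectors are accessible. In an accessible set, Proposition~\ref{GC} applies with $\theta\equiv2\pi$ and with $Y$ equal to the path, stopped when it first meets the circle. It gives
\begin{equation}\label{acc}
\check C_j(f)\le\frac{C^j}{r^j}\Big(\check C_i(f)r^i+\check C_k(f)(LR)^k\Big),\qquad i\le j<k\le j\sqrt{R/r},\quad R\le R_0.
\end{equation}

\begin{lemma}\label{suff}
Let $X$ be accessible, and suppose that $\omega_\M$ is finite and satisfies $(\alpha_0)$. Then $\G\preceq\M$, and for every $f\in\cA_{\{\M\}}(X)$ there is $C$ such that
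\[
\check C_j(f)\le C^j\check M_n^{(j-1)/(n-1)},\qquad1\le j\le n,\ n\ge2.
\]
\end{lemma}

\begin{proof}
Dividing $f$ by a constant and replacing $\M$ by $(h^kM_k)_k$, we may assume $C_k(f)\le M_k$ for all $k$. Write $\omega=\omega_\M$. Let $t$ be large and $x=\omega(t)$. If $n\le x$, we use $M_n\ge t^ne^{-x}$. If $n\ge x$, we use $M_n\ge(\lambda t)^ne^{-C\lambda x}$ with $\lambda=n/x$. In both cases
\begin{equation}\label{low}
\check M_n^{1/n}\ge c\,\frac tx\,e^{-x/n},\qquad n\ge1.
\end{equation}
Fixing $t$, we get $\G\preceq\M$. We first prove that
\begin{equation}\label{roots}
\check C_j(f)\le C^{j+1}\check M_n^{j/n},\qquad0\le j\le n,\ n\ge1.
\end{equation}
Since $\check M_n\ge c^n$, we may assume that $j$ is large. The case $n=j$ is trivial. If $j<n\le2j$, we apply \eqref{acc} with $i=0$, $k=n$ and $R=4r=\min(R_0,\check M_n^{-1/n}/L)$.

Let $n>2j$. Take $t=t_j$ and $i\le j<k$ as in Section~\ref{s2}. With $x=\omega(t)$, we have $M_i=t^ie^{-x}$ and $M_k=t^ke^{-x}$. Then $(\alpha_0)$ gives $k\le\omega(et)\le Cx$, and also $x\le Ct$. So there is a constant $\varepsilon\le1/(eL)$, independent of $j$, such that $R=\varepsilon k/t$ is at most $R_0$. Put $r=R(j/k)^2\le j/t$. Then
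\[
\check M_k(LR)^k\le e^{-x},\qquad\check M_ir^i\le e^{-x}j^i/i!\le e^{j-x}.
\]
By \eqref{acc} and $k\le Cx$,
\[
\check C_j(f)^{1/j}\le C\,\frac{kt}{j^2}\,e^{-x/j}\le C\,\frac tx\Big(\frac xj\Big)^2e^{-x/j}\le C\,\frac tx\,e^{-x/(2j)}.
\]
As $n>2j$, this and \eqref{low} give \eqref{roots}.

Finally, $f'$ belongs to the class of $\M^+=(M_{k+1}/M_1)_k$. For $t\ge M_1$ we have $\omega_{\M^+}(t)=\omega(t)-\ln(t/M_1)$. Thus $\omega_{\M^+}(t)/\omega(t)\to1$, and $\omega_{\M^+}$ satisfies $(\alpha_0)$. We apply \eqref{roots} to $f'$ and $\M^+$, with indices $j-1$ and $n-1$. The lemma follows, because $\check C_j(f)\le\check C_{j-1}(f')$ and $\check M^+_{n-1}=n\check M_n/M_1$.
\end{proof}

\begin{lemma}\label{nec}
Suppose that $X$ is not dense in $\CC$, and that $\cA_{\{\cM\}}(X)$ is nontrivial and inverse-closed. Then there are $p,q,C,t_0$ such that $\omega_{\M^{(p)}}$ is finite and
\[
\omega_{\M^{(q)}}(\lambda t)\le C\lambda\,\omega_{\M^{(p)}}(t),\qquad\lambda\ge1,\ t\ge t_0.
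\]
\end{lemma}

\begin{proof}
By Lemma~\ref{powers} there is $p$ with $\G\preceq\M^{(p)}$, so $\omega=\omega_{\M^{(p)}}$ is finite. Take a point $a$ with $\varrho=\operatorname{dist}(a,X)>0$. For $\nu\in\NN$, the function $E_\nu(w)=(\varrho/(w-a))^\nu$ satisfies
\[
(\nu/\varrho)^k\le C_k(E_\nu)=\varrho^{-k}\nu(\nu+1)\cdots(\nu+k-1)\le(2/\varrho)^k\max(\nu^k,k^k).
\]
Hence $F=e^{-\omega(\nu)}E_\nu$ has $\|F\|_{\M^{(p)},h}\le1$ for some $h$ independent of $\nu$. Lemma~\ref{powers} gives $e^{-m\omega(\nu)}(m\nu/\varrho)^k\le H^{k+m}M_k^{(q)}$ for all $k$. In other words,
\[
\omega_{\M^{(q)}}\Big(\frac{m\nu}{\varrho H}\Big)\le m\big(\omega(\nu)+\ln H\big),\qquad m,\nu\in\NN.
\]
For large $t$ it suffices to take $\nu=\lfloor t\rfloor$ and $m=\lceil2\varrho H\lambda\rceil$.
\end{proof}

\begin{theorem}\label{indep}
Let $X$ be accessible and not dense in $\CC$, and let $\M$ be a sequence such that $\cA_{\{\M\}}(X)$ is nontrivial. The following are equivalent:
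\begin{itemize}
\item[(a)] $\omega_\M$ is finite and satisfies $(\alpha_0)$.
\item[(b)] $\cA_{\{\M\}}(X)$ is holomorphically closed.
\item[(c)] $\cA_{\{\M\}}(X)$ is inverse-closed.
\end{itemize}
If they hold, then $g\circ f\in\cA_{\{\M\}}(X)$ whenever $f\in\cA_{\{\M\}}(X)$, the set $X'\supset f(X)$ is accessible, and $g\in\cA_{\{\M\}}(X')$.
\end{theorem}

\begin{proof}
Assume (a), and apply Lemma~\ref{suff} to $f$ and to $g$. For $k\ge2$, each product in \eqref{FdB} is then at most $C^k\check M_k$, which proves the last assertion. A function holomorphic near the closure of $f(X)$ satisfies the same bounds as $g$, since $\G\preceq\M$. This gives (b). The implication $(b)\Rightarrow(c)$ is clear, and $(c)\Rightarrow(a)$ is Lemma~\ref{nec}.
\end{proof}

\begin{remark}
By Theorems~\ref{stab} and~\ref{indep}, $\M^K$ has $(\cM_{\{\mathrm{rai}\}})$ for one convex set with a nontrivial class if and only if it has it for all of them. Thus the condition in \cite[Thm.~1]{SI} and \cite[Cor.~5.10]{JMSS} does not depend on the opening of the sector. The link between $(\alpha_0)$ and almost increasing roots for log-convex sequences is due to Schindl~\cite{Schindl}.
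\end{remark}

Now let $\omega$ be a weight function in the class $\mathcal W$ of \cite[Sect.~2.4]{JMSS}, with associated matrix $\cM_\omega=\{\mathbb W^{(\ell)}:\ell>0\}$. We use two facts from \cite[Sect.~2.6, Lemma~6.1]{JMSS}. First, each ratio $\omega_{\mathbb W^{(\ell)}}/\omega$ lies between two positive constants near infinity. Second, $\cM_\omega$ has $(\cM_{\{\mathrm{rai}\}})$ if and only if $\omega$ satisfies $(\alpha_0)$. Together with \eqref{FdB} and Lemma~\ref{nec}, they give the following result, in which the boundary of $X$ is arbitrary.

\begin{corollary}
Suppose that $X$ is not dense in $\CC$ and that $\cA_{\{\cM_\omega\}}(X)$ is nontrivial. This class is inverse-closed if and only if it is holomorphically closed, and if and only if $\omega$ satisfies $(\alpha_0)$.
\end{corollary}

\section{Examples}\label{s7}

\subsection{Sectors, half-lines and lines}

Let $K$ be a closed sector with vertex $0$ and opening $\alpha\pi$, where $0\le\alpha\le1$, and put $\tau=2-\alpha$. Since $z+K\subset K$ for $z\in K$, we have $\Phi_z(r,R)\ge\Phi_0(r,R)=(R/r)^{1/\tau}$. So only the vertex matters. Writing $r=(n/\lambda)^\tau$, we find $R_k=(\max(k,n)/\lambda)^\tau$. As $(n/k)^k\le e^n$, we get, up to a factor $C^n$,
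\[
\frac{M_n^K}{n!}\approx\sup_{\lambda>0}\ \inf_{k\ge0}\ \check M_k\Big(\frac k\lambda\Big)^{\tau k}\Big(\frac\lambda n\Big)^{\tau n}=n^{-\tau n}\big((k^{\tau k}\check M_k)_k\big)_n^{\lc}.
\]
Up to equivalence, this is the regularization of \cite{Salinas} and \cite[Def.~5.4]{JMSS}, and for $\alpha=0$ it is that of the half-line. For a line or a strip we have $\theta_z\equiv\pi$, and so $\M^K\approx\M^{\lc}$.

\subsection{Polygons and smooth convex bodies}

Let $\Phi^{(\tau)}$ be the profile with $D=1$ and $\theta\equiv\tau\pi$, where $1\le\tau\le2$. Suppose that $\Phi_z\ge c\,\Phi^{(\tau)}$ for all $z\in\partial K$, and that $\Phi_z\le C\Phi^{(\tau)}$ for one $z$. Lemma~\ref{scale} and the previous computation give
\begin{equation}\label{cpt}
\frac{M_n^K}{n!}\approx\sup_{\lambda\ge n}\ \min_{0\le k\le\lambda}\ \check M_k\Big(\frac k\lambda\Big)^{\tau k}\Big(\frac\lambda n\Big)^{\tau n}.
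\end{equation}
For a segment this applies with $\tau=2$, and we recover the theorem of Cartan and Mandelbrojt. For a convex polygon with least angle $\alpha\pi$ it applies with $\tau=2-\alpha$, because every boundary point is the vertex of a sector of opening $\alpha\pi$ and fixed radius contained in $K$. For a compact convex set with $C^2$ boundary it applies with $\tau=1$, because $\theta_z(s)\le\pi+Cs$.

Corners are not the only feature that matters. We can determine exactly the compact convex sets in which the log-convex minorant solves Carleman's problem for classes containing the analytic functions.

\begin{proposition}
For compact $K$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cA_{\{\M\}}(K)=\cA_{\{\M^{\lc}\}}(K)$ for every sequence with $\G\preceq\M$.
\item[(b)] $\displaystyle\sup_{z\in\partial K}\int_0^{D_z}(\theta_z(s)-\pi)\frac{ds}s<\infty$.
\end{itemize}
\end{proposition}

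\begin{proof}
By Corollary~\ref{Carl}, the equality in (a) means that $\M^K\preceq\M^{\lc}$.

$(b)\Rightarrow(a)$ Under (b), formula \eqref{cpt} holds with $\tau=1$. Passing to an equivalent sequence, we may assume $M_k\ge k^k$. Then $e^kM_k\lambda^{-k}\ge1=M_0$ for $k>\lambda$. So the minimum of $\check M_k(k/\lambda)^k$ over $k\le\lambda$ is at most $\inf_ke^kM_k\lambda^{-k}=e^{-\omega_\M(\lambda/e)}$. Hence $\M^K\preceq\M^{\lc}$.

$(a)\Rightarrow(b)$ We may assume that $D_z>1$ for all $z$. If (b) fails, there are $z_i\in\partial K$ and $r_i<1$ such that $\varepsilon_i=r_i\Phi_{z_i}(r_i,1)\to0$. Put $l_0=0$. Choose inductively $n_i>l_{i-1}$ with $r_i^{\,l_{i-1}}\ge2^{-n_i}$, and let $l_i=\lceil n_i\Phi_{z_i}(r_i,1)\rceil$. Define
\[
\check M_{l_i}=1,\qquad\check M_k=r_i^{-k}\quad\text{for }l_{i-1}<k<l_i.
\]
Then $\G\preceq\M$. Let $(k,R)$ be admissible for $\Phi_{z_i}$, $n_i$ and $r_i$. If $k\le l_{i-1}$, then $\check M_kR^k\ge2^{-n_i}$. If $l_{i-1}<k<l_i$, then $\check M_kR^k\ge1$. If $k\ge l_i$, then $R\ge1$, and again $\check M_kR^k\ge1$. Therefore
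\[
(M_{n_i}^K)^{1/n_i}\ge\frac{n_i}{2er_i},\qquad\text{while}\qquad(M_{n_i}^{\lc})^{1/n_i}\le M_{l_i}^{1/l_i}\le l_i\le\frac{2n_i\varepsilon_i}{r_i}.
\]
So $\M^K\not\preceq\M^{\lc}$.
\end{proof}

For instance, (b) fails for a convex body with $C^1$ boundary given near the origin by $y=|x|/\ln(1/|x|)$. Such a body has no corners, yet its regularization differs from that of the disc. By Theorem~\ref{indep}, the two sets nevertheless have inverse-closed classes for exactly the same sequences.

\end{document}
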